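\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\arabic*)}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Functions preserving $P$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions $f$ such that $f(A)$ has positive principal minors whenever $A$ does: they are the fractional linear maps with non-negative coefficients, and no regularity of $f$ has to be assumed. This settles, for $P$-matrices, the question of which Pick functions preserve a positivity class, and it disproves an earlier claim that every positive Pick function does so. As an application, we show that the fractional powers of an $n\times n$ $P$-matrix are always $P$-matrices if and only if $n\le 3$, and that every real matrix with positive diagonal is a principal submatrix of the square root of a $P$-matrix.
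\end{abstract}

\maketitle

\section{Introduction}

A \emph{$P$-matrix} is a real square matrix whose principal minors are all positive. Fiedler and Pt\'ak \cite{FP} introduced this class, which contains the positive definite matrices, the totally positive matrices and the nonsingular $M$-matrices. The $P$-matrices are exactly the matrices whose linear complementarity problems always have a unique solution \cite{CPS}, and they are the Jacobians in the global univalence theorem of Gale--Nikaid\^o \cite{GN}. We refer to \cite{JST} for a general account.

A $P$-matrix $A$ has its eigenvalues in the slit plane $\Omega:=\C\setminus(-\infty,0]$. Hence $f(A)$ is defined for every holomorphic function $f$ on $\Omega$, and in particular $A$ has a principal power $A^\alpha$ for every real $\alpha$. Finding the functions that map a given class of matrices into itself is a classical problem. It was studied by Micchelli--Willoughby \cite{MW} for Stieltjes matrices, and by Loewy--London \cite{LL} and Bharali--Holtz \cite{BH} for non-negative matrices. For $M$-matrices, Ando \cite{Ando} showed that every Pick function which is positive on $(0,\infty)$ is a preserver; see also Fiedler--Schneider \cite{FS}. The powers $z^\alpha$ with $0<\alpha<1$ are the main examples of such \emph{positive Pick functions}.

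Johnson--Mondal--Tsatsomeros \cite[Section 1]{JMT} ask, for each of the standard positivity classes, whether it is closed under fractional powers and under Pick functions. For $P$-matrices, the full problem reads as follows.

\begin{question}\label{ques-intro}
Which functions $f$ have the property that $f(A)$ is a $P$-matrix for every $P$-matrix $A$? In particular, are the roots of a $P$-matrix again $P$-matrices?
\end{question}

The closest earlier work is that of Mondal--Sivakumar--Tsatsomeros \cite{MST}. They proved that the real eigenvalues of $f(A)$ are positive when $A$ is a $P$-matrix and $f$ is a positive Pick function; see also \cite[Theorem 3.1]{JMT}. It is further asserted in \cite{MST} that $f(A)$ is then a $P$-matrix, and this assertion is applied there to the question of Hershkowitz--Johnson \cite{HJ} on the spectra of matrices all of whose powers are $P$-matrices.

In this paper we answer Question \ref{ques-intro} completely. The assertion just mentioned holds for matrices of size at most $3$ and fails from size $4$ on. In fact, the only functions that work in all sizes are fractional linear. We are not aware of an earlier classification, or of an earlier counterexample for roots. We do not decide the question of Hershkowitz--Johnson, but our results show that it cannot be answered by taking roots of general $P$-matrices.

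Our first result concerns Schur complements. Let $\cP_n$ be the set of $n\times n$ $P$-matrices. Given $m\le n$, we write $A\in\cP_n$ as a $2\times2$ block matrix with upper left block $A_{11}$ of size $m$, and we call
\begin{equation}\label{eq-path}
\Sigma_A(t):=A_{11}-A_{12}(A_{22}+tI)^{-1}A_{21}\quad(0\le t<\infty),\qquad \Sigma_A(\infty):=A_{11},
\end{equation}
the \emph{Schur path} of $A$ of order $m$. It is a continuous path in $\cP_m$. Up to an arbitrarily small error there is no other restriction on it, even if the spectrum of $A$ is a single point.

\begin{theorem}[Density of Schur paths]\label{thm-intropath}
Every continuous path $\Gamma\colon[0,\infty]\to\cP_m$ is a uniform limit of Schur paths of $P$-matrices all of whose eigenvalues are equal to $1$.
\end{theorem}

For an open interval $J\subset(0,\infty)$, let $\cP(J)$ be the set of $P$-matrices, of any size, whose eigenvalues are simple and lie in $J$. For $A\in\cP(J)$, the matrix $f(A)$ makes sense for an arbitrary function $f\colon J\to\R$. Here is our main theorem.

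\begin{theorem}[Functions preserving $P$-matrices]\label{thm-intromain}
Let $J\subset(0,\infty)$ be a non-empty open interval, and let $f\colon J\to\R$ be any function. Then the following three conditions are equivalent.
\begin{enumerate}
\item $f(A)$ is a $P$-matrix for every $A\in\cP(J)$.
\item $f$ is not identically zero, and the principal minors of $f(A)$ of orders $1$ and $2$ are non-negative for every $A\in\cP(J)$.
\item There are $a,b,c,d\ge0$ with $a+b>0$ and $c+d>0$ such that
\begin{equation}\label{eq-mobius}
f(z)=\frac{az+b}{cz+d}.
\end{equation}
\end{enumerate}
The functions \eqref{eq-mobius} map every $P$-matrix to a $P$-matrix, and they are the only holomorphic functions on $\Omega$ that do so.
\end{theorem}

To prove Theorem \ref{thm-intropath}, we approximate $\Gamma$ by a chain of rank-one steps. We then use a \emph{Vandermonde matrix} with nearly equal nodes to build a $P$-matrix in which eliminating any $j$ auxiliary indices performs, approximately, the first $j$ steps; see Proposition \ref{prop-family}. A \emph{B\'ezout identity} moves all eigenvalues to $1$. For Theorem \ref{thm-intromain}, the diagonal entries of $f(A)$ force $f$ to be an integral of fractional linear maps against a signed measure; see Lemma \ref{lem-integral}. Theorem \ref{thm-intropath} and the minors of order $2$ then force this measure to live on one point.

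Theorem \ref{thm-intromain} needs matrices of unbounded size; see Remark \ref{rmk-size}. For the powers, we can name the exact size at which preservation stops.

\begin{theorem}\label{thm-intropowers}
Let $n\ge2$ and $\alpha\in\R$. Then $A^\alpha\in\cP_n$ for all $A\in\cP_n$ if and only if either $n\le3$ and $|\alpha|\le1$, or $\alpha\in\{-1,0,1\}$. Moreover, for every $k\geq 2$ there is a $4\times4$ integer $P$-matrix which is not the $k$-th power of any $P$-matrix.
\end{theorem}

In large sizes, only the positivity of the diagonal constrains a principal submatrix of a fractional power.

\begin{theorem}\label{thm-introsub}
Let $0<\alpha<1$. A real square matrix is a principal submatrix of $A^\alpha$ for some $P$-matrix $A$ if and only if its diagonal entries are positive.
\end{theorem}

Section \ref{sec-preli} fixes the notation and recalls the standard facts that we need. Theorems \ref{thm-intropath} and \ref{thm-intromain} are proved in Section \ref{sec-main}. Section \ref{sec-app} treats roots and fractional powers, and contains the proofs of Theorems \ref{thm-intropowers} and \ref{thm-introsub}.

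\section{Preliminaries}\label{sec-preli}

All matrices are real unless stated otherwise. We write $[m]:=\{1,\dots,m\}$, $A[S,T]$ for the submatrix with rows $S$ and columns $T$, and $A[S]:=A[S,S]$. The empty determinant is $1$. The matrix units are $E_{ij}$, and $\|X\|$ is the largest absolute value of an entry of $X$. We regard $[0,\infty]$ as a compact interval, with coordinate
\[
y=y(t):=\frac1{1+t}\in[0,1].
\]

\subsection{$P$-matrices and Schur complements}
Expanding by rows gives, for any $n\times n$ matrix $A$,
\begin{equation}\label{eq-expand}
\det\bigl(\diag(p_i)A+\diag(q_i)\bigr)=\sum_{T\subset[n]}\det A[T]\prod_{i\in T}p_i\prod_{i\notin T}q_i .
\end{equation}
If $A\in\cP_n$, this number is positive whenever $p_i,q_i\ge0$ and $p_i+q_i>0$ for all $i$. In particular, the spectrum of $A$ lies in $\Omega$, and $yA+(1-y)I$ is invertible for $0\le y\le 1$. Applying \eqref{eq-expand} to principal submatrices gives two more facts. Adding a non-negative diagonal matrix to a $P$-matrix gives a $P$-matrix. Adding $\epsilon I$, with $\epsilon>0$, to a matrix with non-negative principal minors also gives a $P$-matrix.

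Now fix $m\le n$. For $T\subset[n]\setminus[m]$ with $A[T]$ invertible, put
\[
A/T:=A_{11}-A[[m],T]\,A[T]^{-1}A[T,[m]].
\]
Schur's formula says that $\det A[S\cup T]=\det A[T]\cdot\det (A/T)[S]$ for $S\subset[m]$. This gives the following criterion.

\begin{lemma}\label{lem-criterion}
The matrix $A$ is a $P$-matrix if and only if $A_{22}$ is a $P$-matrix and $A/T\in\cP_m$ for every $T\subset[n]\setminus[m]$.
\end{lemma}

Let $A\in\cP_n$. Lemma \ref{lem-criterion}, applied to $A+\diag(0,tI)$, shows that $\Sigma_A(t)\in\cP_m$. (If $m=n$, then $\Sigma_A(t)=A$.) Since $(A_{22}+tI)^{-1}=y(yA_{22}+(1-y)I)^{-1}$, the map $(A,t)\mapsto\Sigma_A(t)$ is continuous on $\cP_n\times[0,\infty]$. Thus a small change of $A$ changes $\Sigma_A$ little, uniformly in $t$. Finally, block inversion gives
\begin{equation}\label{eq-resolvent}
\bigl((A+tI)^{-1}\bigr)_{11}=\bigl(\Sigma_A(t)+tI\bigr)^{-1}\qquad(0\le t<\infty).
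\end{equation}

\subsection{Matrix functions and Pick functions}
If $A$ is diagonalizable with spectral projections $E_\lambda$, then $f(A):=\sum_\lambda f(\lambda)E_\lambda$ for any function $f$ on its spectrum. If $f$ is holomorphic on $\Omega$ and $A$ has its spectrum in $\Omega$, then $f(A)$ is defined by the Cauchy integral. The two definitions agree when both apply; see \cite[Chapter 1]{Higham}.

For $t\in[0,\infty]$, consider the fractional linear map
\begin{equation}\label{eq-kappa}
\kappa_t(z):=\frac{z-1}{yz+1-y}=
\begin{cases}
(1+t)-\dfrac{(1+t)^2}{z+t}, & t<\infty,\\[2mm]
z-1, & t=\infty.
\end{cases}
\end{equation}
The first expression shows that $(t,X)\mapsto\kappa_t(X)$ is continuous on $[0,\infty]\times\cP_m$. Given $c_0\in\R$ and a finite signed Borel measure $\nu$ on $[0,\infty]$, the function
\begin{equation}\label{eq-F}
F(z):=c_0+\int\kappa_t(z)\,d\nu(t)
\end{equation}
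is holomorphic on $\Omega$. For a continuous path $\Gamma\colon[0,\infty]\to\cP_m$, we set
\[
F\langle\Gamma\rangle:=c_0I+\int\kappa_t(\Gamma(t))\,d\nu(t).
\]
This matrix depends continuously on $\Gamma$ in the uniform norm.

\begin{lemma}\label{lem-corner}
For $F$ as in \eqref{eq-F} and $A\in\cP_n$, the upper left $m\times m$ block of $F(A)$ is $F\langle\Sigma_A\rangle$.
\end{lemma}

\begin{proof}
The Cauchy integral and Fubini's theorem give $F(A)=c_0I+\int\kappa_t(A)\,d\nu(t)$. By \eqref{eq-resolvent} and \eqref{eq-kappa}, we have $\kappa_t(A)_{11}=\kappa_t(\Sigma_A(t))$ for all $t\in[0,\infty]$.
\end{proof}

A \emph{positive Pick function} is a holomorphic function on $\Omega$ which is positive on $(0,\infty)$ and has non-negative imaginary part on the upper half-plane.

\begin{theorem}[{\cite[Theorem 6.2]{SSV}}]\label{thm-pick}
Every positive Pick function has the form
\[
f(z)=a+bz+\int_{(0,\infty)}\frac{z}{z+t}\,d\mu(t),
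\]
where $a,b\ge0$ and $\mu$ is a positive measure with $\int(1+t)^{-1}d\mu(t)<\infty$.
\end{theorem}

It follows that $f$ has no zeros in $\Omega$, and that $f$ is either affine or strictly concave on $(0,\infty)$. The function $f^\vee(z):=1/f(1/z)$ is again a positive Pick function.

\begin{eg}[Fractional powers]\label{eg-power}
For $0<\alpha<1$, the function $z^\alpha$ has $a=b=0$ and $d\mu(t)=\pi^{-1}\sin(\pi\alpha)\,t^{\alpha-1}dt$. Since
\[
\frac z{z+t}-\frac1{1+t}=\frac{t}{(1+t)^2}\,\kappa_t(z),
\]
it is of the form \eqref{eq-F} with $c_0=1$ and $d\nu(t)=\pi^{-1}\sin(\pi\alpha)\,t^{\alpha}(1+t)^{-2}dt$.
\end{eg}

\subsection{Polynomials with positive coefficients}
We say that a polynomial of degree $r$ has \emph{positive coefficients} if all of its $r+1$ coefficients are positive.

\begin{theorem}[P\'olya, {\cite[Theorem 56]{HLP}}]\label{thm-polya}
If a real polynomial $p$ is positive on $[0,\infty)$, then $(1+t)^lp(t)$ has positive coefficients for all large $l$.
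\end{theorem}

A \emph{positive quotient} is a fraction $H/D$, not necessarily reduced, in which $H$ and $D$ have the same degree and positive coefficients, and $D$ is monic. It defines a positive continuous function on $[0,\infty]$. Conversely, every positive continuous function $\zeta$ on $[0,\infty]$ is a uniform limit of positive quotients. Indeed, its Bernstein polynomials in the variable $t/(1+t)$ are
\begin{equation}\label{eq-bernstein}
\frac1{(1+t)^r}\sum_{k=0}^r\zeta\Bigl(\frac{k}{r-k}\Bigr)\binom rk t^k .
\end{equation}

\section{Functions preserving $P$-matrices}\label{sec-main}

We begin with Theorem \ref{thm-intropath}. The first lemma realizes every positive quotient as a Schur path of order one. It is a two-polynomial version of the classical fact that a monic polynomial with positive coefficients is $\det(A+tI)$ for some $P$-matrix $A$; see Kellogg \cite{Kellogg}.

\begin{lemma}\label{lem-scalar}
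Let $H/D$ be a positive quotient with $\deg D=r$. Then there is $G\in\cP_{r+1}$ such that
\[
\det(G_{22}+tI)=D(t),\qquad \det(G+tI)=tD(t)+H(t),
\]
where $G_{22}$ is obtained by deleting the first row and column of $G$. In particular, the Schur path of $G$ of order one is $H/D$.
\end{lemma}

\begin{proof}
Write $D=\sum d_kt^k$ and $H=\sum h_kt^k$. Let $x_0,\dots,x_r$ be the coordinates of $\R^{r+1}$. As $d_r=1$, the equations
\[
x_0=\sum_{k=0}^rd_k\xi_k,\qquad x_k=\xi_{k-1}\quad(1\le k\le r)
\]
define new linear coordinates $\xi_0,\dots,\xi_r$. Define $G$ by $(Gx)_0=\sum_k h_k\xi_k$ and $(Gx)_k=-\xi_k$ for $k\ge1$. For $C=\diag(c_0,\dots,c_r)$, we have
\[
((G+C)x)_0=\sum_{k=0}^r(h_k+c_0d_k)\xi_k,\qquad ((G+C)x)_k=c_k\xi_{k-1}-\xi_k .
\]
In the matrix of this system with respect to $\xi$, add $c_1\cdots c_k$ times column $k$ to column $0$, for each $k\ge1$. This clears column $0$ below its top entry, and the complementary block is triangular with diagonal entries $-1$. Therefore
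\begin{equation}\label{eq-nested}
\det(G+C)=\sum_{k=0}^r(h_k+c_0d_k)\,c_1\cdots c_k
\end{equation}
up to a constant factor. The factor is $1$, because $c_0c_1\cdots c_r$ has coefficient $1$ on both sides. Both determinant identities follow from \eqref{eq-nested}, and by \eqref{eq-expand} the principal minors of $G$ are non-negative.

To make the minors positive, apply this construction to $\tilde D(t):=D(t-\epsilon)$ and $\tilde H(t):=H(t-\epsilon)-\epsilon D(t-\epsilon)$. For small $\epsilon>0$ these still form a positive quotient. If $\tilde G$ is the resulting matrix, then $G:=\tilde G+\epsilon I$ is a $P$-matrix and satisfies both identities for $D$ and $H$. The last statement follows from $\det(G+tI)=(\Sigma_G(t)+t)\det(G_{22}+tI)$.
\end{proof}

Next we attach such matrices to the diagonal entries of a given $P$-matrix.

\begin{lemma}\label{lem-attach}
Let $\Delta(t)=\diag(\eta_1(t),\dots,\eta_n(t))$, where each $\eta_i$ is either zero or a positive quotient $H_i/D_i$. There is a continuous map $A\mapsto A^\Delta$ from $\cP_n$ to some $\cP_{n'}$ such that, for Schur paths of any order $m\le n$,
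\begin{equation}\label{eq-attach}
\Sigma_{A^\Delta}(t)=\Sigma_{A+\Delta(t)}(t)\qquad(0\le t\le\infty),
\end{equation}
and such that $\det(A^\Delta+tI)=\det(A+\Delta(t)+tI)\prod_{\eta_i\ne0}D_i(t)$.
\end{lemma}

\begin{proof}
For each $i$ with $\eta_i\neq0$, let $G^{(i)}$ be given by Lemma \ref{lem-scalar}. Identify its first index with $i\in[n]$, and give it new indices otherwise, disjoint for different $i$. Let $A^\Delta$ be the sum of $A$ and all the $G^{(i)}$, each extended by zeros.

The block of $A^\Delta$ on the new indices is the direct sum of the $P$-matrices $G^{(i)}_{22}$. By Lemma \ref{lem-criterion} for the $G^{(i)}$, eliminating any set of new indices gives $A$ plus a non-negative diagonal matrix. So $A^\Delta$ is a $P$-matrix, by the same lemma.

Eliminating all the new indices from $A^\Delta+tI$ gives $A+\Delta(t)+tI$. This proves the determinant formula. It also shows that $(A+\Delta(t)+tI)^{-1}$ is the upper left $n\times n$ block of $(A^\Delta+tI)^{-1}$. Now \eqref{eq-attach} follows from \eqref{eq-resolvent} for finite $t$, and by continuity for $t=\infty$.
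\end{proof}

The next proposition is the main construction. We allow the path to depend on a parameter, since this is needed in Section \ref{sec-app}.

\begin{proposition}\label{prop-family}
Let $K$ be a compact metric space, let $\Gamma\colon K\times[0,\infty]\to\cP_m$ be continuous, and let $\epsilon>0$. Then there is a continuous map $A\colon K\to\cP_n$, for some $n>m$, such that
\[
\|\Sigma_{A(x)}(t)-\Gamma(x,t)\|<\epsilon\qquad\text{for all }x\in K,\ t\in[0,\infty].
\]
\end{proposition}

\begin{proof}
The image of $\Gamma$ is compact and $\cP_m$ is open. So we can choose $0<\delta<\epsilon/3$ such that every matrix within distance $2\delta$ of this image is a $P$-matrix. We suppress $x$ from the notation. Below, only $\Gamma$, the $X_k$, $U$, $B$ and $\Phi$ depend on $x$, and they do so continuously.

\emph{Step 1: a chain of rank-one steps.}
Cut $[0,\infty]$ into at least two intervals on each of which every entry of $\Gamma$ varies by at most $\delta$, for every $x$. Let $[t_0,\infty]$ be the unbounded one. On each bounded interval $[s',s]$, pass from $\Gamma(s)$ to $\Gamma(s')$ by replacing the $m^2$ entries one at a time in a fixed order, and subdivide the interval into $m^2$ parts. We obtain points $\infty>t_0>t_1>\dots>t_L=0$ and matrices $X_0,\dots,X_L$ such that
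\begin{equation}\label{eq-chain}
\begin{aligned}
\|X_0-\Gamma(t)\|&\le\delta &&\text{for } t\ge t_0,\\
\|X_{k-1}-\Gamma(t)\|,\ \|X_k-\Gamma(t)\|&\le\delta &&\text{for } t_k\le t\le t_{k-1}.
\end{aligned}
\end{equation}
Here $X_k-X_{k-1}=u_kv_k^\tp$, where $v_k$ is a standard basis vector and $u_k$ is a multiple of one. Let $U$ and $V$ be the $m\times L$ matrices with columns $u_k$ and $v_k$. Then
\begin{equation}\label{eq-partial}
X_j=X_0+U\diag(I_j,0)\,V^\tp\qquad(0\le j\le L).
\end{equation}

\emph{Step 2: a $P$-matrix that counts eliminated indices.}
For $\tau>0$, let $Y$ be the invertible $L\times L$ Vandermonde matrix with entries $Y_{ik}=(i\tau)^{k-1}$. For $T\subset[L]$, let $Y_T$ consist of the rows of $Y$ in $T$, and let
\[
\Pi_T:=Y_T^\tp(Y_TY_T^\tp)^{-1}Y_T
\]
be the orthogonal projection onto their span, with $\Pi_\emptyset=0$.

Suppose $|T|=j\geq1$. Write $(i^{k-1})_{i\in T,\,k\in[L]}=(W\ \ W')$, where $W$ is an invertible $j\times j$ Vandermonde matrix. Then $Y_T$ has the same row space as $(I_j\ \ Z)$, where
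\[
Z_{kl}=\tau^{\,l-k}(W^{-1}W')_{kl}\qquad(k\le j<l).
\]
Hence $\Pi_T\to\diag(I_j,0)$ as $\tau\to0$. The limit depends only on the size of $T$. By \eqref{eq-partial}, we can fix $\tau$ so that
\begin{equation}\label{eq-count}
\|X_0+U\Pi_TV^\tp-X_{|T|}\|\le\delta\qquad\text{for all }T\subset[L]\text{ and all }x.
\end{equation}

For $\rho>0$, put
\[
B:=\begin{pmatrix}X_0&-UY^\tp\\ \rho\,YV^\tp&\rho\,YY^\tp\end{pmatrix}.
\]
The lower right block, whose indices we identify with $[L]$, is positive definite. Moreover, $B/T=X_0+U\Pi_TV^\tp$. By \eqref{eq-chain} and \eqref{eq-count}, this matrix is within $2\delta$ of the image of $\Gamma$. Lemma \ref{lem-criterion} shows that $B$ is a $P$-matrix for every $\rho>0$.

\emph{Step 3: following the chain.}
For $\theta\in[0,1]^L$ and $\Theta=\diag(\theta)$, define
\[
\Phi(\theta):=X_0+UY^\tp(\Theta YY^\tp+I-\Theta)^{-1}\Theta\,YV^\tp .
\]
The determinant $N(\theta):=\det(\Theta YY^\tp+I-\Theta)$ is positive by \eqref{eq-expand}. So $\Phi$ is continuous on the closed cube, and it does not depend on $\rho$. At the indicator vector of $T$, it takes the value $X_0+U\Pi_TV^\tp$.

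By Schur's formula, each entry of $N(\theta)\Phi(\theta)$ is a determinant of size $L+1$ in which $\theta_k$ occurs in one row only, and occurs there affinely. Thus $N$ and $N\Phi$ are affine in each $\theta_k$. It follows that, on an edge of the cube, $\Phi$ is a convex combination of its values at the two endpoints.

Choose continuous functions $\theta_k\colon[0,\infty]\to[0,1]$ with $\theta_k(t)=0$ for $t\ge t_{k-1}$ and $\theta_k(t)=1$ for $t\le t_k$. Then $\theta(t)=0$ for $t\ge t_0$. For $t_k\le t\le t_{k-1}$, the point $\theta(t)$ lies on the edge joining the indicator vectors of $[k-1]$ and $[k]$. By \eqref{eq-chain} and \eqref{eq-count},
\begin{equation}\label{eq-follow}
\|\Phi(\theta(t))-\Gamma(t)\|\le2\delta\qquad(0\le t\le\infty).
\end{equation}

\emph{Step 4: producing $\theta(t)$.}
By uniform continuity, there is $\sigma>0$ such that changing each $\theta_k$ by at most $3\sigma$ changes $\Phi$ by at most $\delta$, for every $x$. The function $(\theta_k+\sigma)/(1+2\sigma)$ takes values in $(0,1)$ and is within $\sigma$ of $\theta_k$. So it equals $1/(1+\zeta)$ for a positive continuous $\zeta$. By \eqref{eq-bernstein}, there are positive quotients $\zeta_k$ with
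\[
\Bigl|\frac1{1+\zeta_k(t)}-\theta_k(t)\Bigr|\le2\sigma\qquad(0\le t\le\infty).
\]
Take $\rho:=t_0/\sigma$ and
\[
\hat\theta_k(t):=\frac1{1+\zeta_k(t)+t/\rho},\qquad\hat\theta_k(\infty):=0 .
\]
For $t\le t_0$, we have $t/\rho\le\sigma$, so $|\hat\theta_k(t)-\theta_k(t)|\le3\sigma$. For $t\ge t_0$, we have $\theta_k(t)=0$ and $0\le\hat\theta_k(t)\le2\sigma$.

Finally, let $A:=B^\Delta$ with $\Delta=\diag(0,\dots,0,\rho\zeta_1,\dots,\rho\zeta_L)$. By \eqref{eq-attach}, for finite $t$ we get
\[
\Sigma_A(t)=X_0+UY^\tp\bigl(YY^\tp+\diag(\zeta_k(t)+t/\rho)\bigr)^{-1}YV^\tp=\Phi(\hat\theta(t)),
\]
and both sides equal $X_0$ at $t=\infty$. With \eqref{eq-follow}, this gives $\|\Sigma_A(t)-\Gamma(t)\|\le3\delta<\epsilon$.
\end{proof}

It remains to control the spectrum. The argument is the pole placement by a B\'ezout identity familiar from control theory (see, for example, \cite{Vid}), with the free polynomial chosen so as to keep positivity.

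\begin{proof}[Proof of Theorem \ref{thm-intropath}]
By Proposition \ref{prop-family}, it suffices to approximate $\Sigma_A$ for a given $A\in\cP_n$ with $n>m$. Let $A'$ be $A$ with its last row and column deleted. The resultant of $\det(A+tI)$ and $\det(A'+tI)$ is a polynomial in the entries of $A$. It does not vanish at an irreducible symmetric tridiagonal matrix. So, after a small change of $A$, we may assume that these two polynomials are coprime. Put
\[
p(y):=\det(yA+(1-y)I),\qquad q(y):=y\det(yA'+(1-y)I).
\]
For $y=1/(1+t)$, we have
\[
\det(A+tI)=(1+t)^np(y),\qquad \det(A'+tI)=(1+t)^nq(y).
\]
Since also $p(0)=1$, the polynomials $p$ and $q$ are coprime. Choose real polynomials $d_0,h_0$ with $pd_0+qh_0=1$.

Let $\beta>0$ be small. As $p>0$ on $[0,1]$, the Weierstrass theorem gives a polynomial $w$ such that $h:=h_0+pw$ satisfies $0<h<\beta$ on $[0,1]$. Put $d:=d_0-qw$, so that $pd+qh=1$. Then $d=(1-qh)/p$ is positive on $[0,1]$ and $d(0)=1$. Furthermore, $h/d\to0$ uniformly on $[0,1]$ as $\beta\to0$.

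For $r\ge\max(\deg d,\deg h)$, set
\[
D(t):=(1+t)^r\,d\Bigl(\frac1{1+t}\Bigr),\qquad H(t):=(1+t)^r\,h\Bigl(\frac1{1+t}\Bigr).
\]
These are polynomials of degree $r$ which are positive on $[0,\infty)$, and $D$ is monic. By Theorem \ref{thm-polya}, the fraction $H/D$ is a positive quotient once $r$ is large. Apply Lemma \ref{lem-attach} with $\Delta=(H/D)E_{nn}$. We obtain
\begin{align*}
\det(A^\Delta+tI)&=D(t)\det(A+tI)+H(t)\det(A'+tI)\\
&=(1+t)^{n+r}(pd+qh)=(1+t)^{n+r}.
\end{align*}
So all eigenvalues of the $P$-matrix $A^\Delta$ are equal to $1$. By \eqref{eq-attach}, its Schur path tends uniformly to $\Sigma_A$ as $\beta\to0$.
\end{proof}

We turn to the main theorem. The next lemma extracts all the regularity that we need from a single diagonal entry.

\begin{lemma}\label{lem-integral}
Let $J\subset(0,\infty)$ be an open interval containing $1$, and let $f\colon J\to\R$. Suppose that the $(1,1)$-entry of $f(A)$ is non-negative for every $A\in\cP(J)$. Then there is a finite signed Borel measure $\nu$ on $[0,\infty]$ such that
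\[
f(z)=f(1)+\int\kappa_t(z)\,d\nu(t)\qquad(z\in J).
\]
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_k\in J\setminus\{1\}$ be distinct, let $w_1,\dots,w_k\in\R$, and put $\phi(t):=\sum_jw_j\kappa_t(\lambda_j)$. We claim that
\begin{equation}\label{eq-claim}
\max_{0\le t\le\infty}|\phi(t)|<1\quad\Longrightarrow\quad f(1)+\sum_jw_j\bigl(f(\lambda_j)-f(1)\bigr)\ge0 .
\end{equation}
Assume the left side, and consider the rational function
\[
R(t):=\frac1{1+t}+\sum_jw_j\Bigl(\frac1{\lambda_j+t}-\frac1{1+t}\Bigr).
\]
By \eqref{eq-kappa},
\[
R(t)=\frac{1+t-\phi(t)}{(1+t)^2},\qquad 1-tR(t)=\frac{1+t(1+\phi(t))}{(1+t)^2}.
\]
Put $N_0:=(1+t)\prod_j(\lambda_j+t)$. Then $D_0:=N_0R$ and $H_0:=N_0(1-tR)$ are polynomials which are positive on $[0,\infty)$. Both have degree $k$, with leading coefficients $1$ and $1+\phi(\infty)$ respectively.

By Theorem \ref{thm-polya}, there is $l$ such that $(1+t)^lD_0$ and $(1+t)^lH_0$ have positive coefficients. This remains true if we replace $(1+t)^l$ by $Q:=\prod_{i=1}^l(\mu_i+t)$ with all $\mu_i$ close to $1$. We take the $\mu_i$ in $J$, distinct from each other and from $1,\lambda_1,\dots,\lambda_k$.

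Lemma \ref{lem-scalar}, applied to $QH_0/QD_0$, gives a $P$-matrix $G$ with $\det(G+tI)=QN_0$. Hence $G\in\cP(J)$. By Cramer's rule, the $(1,1)$-entry of
\[
(G+tI)^{-1}=\sum_\lambda\frac{E_\lambda}{\lambda+t}
\]
is $QD_0/QN_0=R$. Comparing partial fractions, we see that the $(1,1)$-entry of $f(G)$ is $f(1)+\sum_jw_j(f(\lambda_j)-f(1))$. This proves \eqref{eq-claim}.

We have $f(1)\ge0$, by the case of $1\times1$ matrices. Applying \eqref{eq-claim} to positive and negative multiples of $(w_j)$ gives
\[
\Bigl|\sum_jw_j\bigl(f(\lambda_j)-f(1)\bigr)\Bigr|\le f(1)\max_{0\le t\le\infty}|\phi(t)|
\]
for all choices of $\lambda_j$ and $w_j$. So the rule that sends the function $t\mapsto\kappa_t(\lambda)$ to $f(\lambda)-f(1)$ defines a bounded linear functional on the span of these functions in $C[0,\infty]$. The Hahn--Banach theorem and the Riesz representation theorem provide $\nu$. The formula also holds at $z=1$, since $\kappa_t(1)=0$.
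\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intromain}]
First let $f$ be as in \eqref{eq-mobius}, and let $A\in\cP_n$ be arbitrary. For $S\subset[n]$, let $M_S$ have the rows of $f(A)$ in $S$ and the rows of $I$ outside $S$, so that $\det M_S=\det f(A)[S]$. The matrix $M_S(cA+dI)$ has the rows of $aA+bI$ in $S$ and the rows of $cA+dI$ outside $S$. By \eqref{eq-expand}, both this matrix and $cA+dI$ have positive determinant. Hence $f(A)\in\cP_n$. In particular, (3) implies (1). Clearly (1) implies (2).

Now assume (2). Replacing $f(z)$ by $f(\lambda z)$ for some $\lambda\in J$, we may assume that $1\in J$. By Lemma \ref{lem-integral}, the function $f$ is the restriction to $J$ of a function $F$ as in \eqref{eq-F}, with $c_0=f(1)\ge0$. We claim that
\begin{equation}\label{eq-closed}
\det F\langle\Gamma\rangle\ge0\quad\text{for $m\in\{1,2\}$ and every continuous }\Gamma\colon[0,\infty]\to\cP_m .
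\end{equation}
Indeed, by Theorem \ref{thm-intropath} we can approximate $\Gamma$ by $\Sigma_A$, where $A$ is a $P$-matrix with all eigenvalues equal to $1$. Such a matrix is similar over $\R$ to a triangular one. Perturbing the diagonal of the triangular form, we see that $A$ is a limit of matrices in $\cP(J)$. So we may take $A\in\cP(J)$. By Lemma \ref{lem-corner}, the matrix $F\langle\Sigma_A\rangle$ is then a principal submatrix of $F(A)=f(A)$, and its determinant is non-negative by (2). Passing to the limit gives \eqref{eq-closed}.

Suppose that the support of $\nu$ contains two points. Then there are continuous functions $u,v$ on $[0,\infty]$ with disjoint supports such that
\[
\int u\,d\nu=\int v\,d\nu=c_0+1 .
\]
Put $E(t):=u(t)E_{12}+v(t)E_{21}$ and $\Gamma(t):=I+E(t)$. Since $uv=0$, all principal minors of $\Gamma(t)$ are equal to $1$, and $E(t)^2=0$. Thus $\kappa_t(\Gamma(t))=E(t)(I+yE(t))^{-1}=E(t)$, and
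\[
F\langle\Gamma\rangle=\begin{pmatrix}c_0&c_0+1\\ c_0+1&c_0\end{pmatrix}.
\]
This contradicts \eqref{eq-closed}.

Therefore $\nu$ is a real multiple of a point mass. By \eqref{eq-kappa}, we get $F(z)=(az+b)/(cz+d)$ with $a,b\in\R$, $c,d\ge0$ and $c+d=1$. Constant paths with $m=1$ in \eqref{eq-closed} show that $F(z)\ge0$ for all $z>0$. Hence $a,b\ge0$, and $a+b>0$ because $f$ is not identically zero. This proves (3).

Finally, let $f$ be a holomorphic function on $\Omega$ that preserves $P$-matrices. It is real on $(0,\infty)$, by the case of $1\times1$ matrices, and its restriction satisfies (1). By the identity theorem, it has the form \eqref{eq-mobius} on all of $\Omega$.
\end{proof}

Condition (2) involves only non-negativity, so the theorem also applies to larger classes.

\begin{corollary}
Let $\mathcal C$ be a class of real square matrices which contains all $P$-matrices, and whose members have non-negative principal minors. If a holomorphic function $f\ne0$ on $\Omega$ maps every $P$-matrix into $\mathcal C$, then $f$ has the form \eqref{eq-mobius}.
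\end{corollary}

Examples are the $P_0$-matrices and the sufficient matrices of \cite{CPS}.

\begin{remark}\label{rmk-size}
No fixed size is enough in Theorem \ref{thm-intromain}. Let $g(z):=(z+1)^{-1}+(z+2)^{-1}$. For each $n$, the function $1+\epsilon g$ preserves $\cP_n$ if $\epsilon>0$ is small. By \eqref{eq-expand}, it suffices to see that the principal minors of $g(A)$ are bounded on $\cP_n$.

Put $M:=(A+I)^{-1}$, so that $g(A)=M+M(I+M)^{-1}$. By Jacobi's formula and \eqref{eq-expand}, the principal minors of $M$ lie in $(0,1]$, and so $\det(I+M)\ge1$. Each principal minor of $g(A)$ is a polynomial in $M$, invariant under diagonal similarity, divided by a power of $\det(I+M)$.

We now use Hilbert's theorem that the invariant ring of a reductive group is integral over the subring generated by any homogeneous invariants whose common zero set is the null cone; see \cite[Section 2.4]{DK}. If all principal minors of a complex matrix vanish, then its digraph has no cycle, because a shortest cycle would give a non-zero minor. So the principal minors define the null cone for diagonal similarity. Consequently every invariant polynomial is bounded wherever the principal minors are bounded.
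\end{remark}

\section{Applications to roots and fractional powers}\label{sec-app}

By Theorem \ref{thm-intromain}, a positive Pick function preserves the $P$-matrices of all sizes only if it is fractional linear. In this section we determine what survives, starting with a fact that holds in every size. Its proof uses the integral representation of Pick functions, as in \cite{Ando,MST}.

\begin{lemma}\label{lem-diagonal}
Let $f$ be a positive Pick function and let $A$ be a $P$-matrix. Then $f(A)$ is real and has positive determinant, and both $f(A)$ and $f(A)^{-1}$ have positive diagonal entries.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-pick},
\[
f(A)=aI+bA+\int A(A+tI)^{-1}d\mu(t),
\]
where $a$, $b$, $\mu$ are not all zero. Each $A(A+tI)^{-1}$ is a $P$-matrix by Theorem \ref{thm-intromain}. So $f(A)$ is real with positive diagonal. Its determinant is the product of the values of $f$ at the eigenvalues of $A$. A real eigenvalue contributes a positive factor, and a conjugate pair contributes $|f(\lambda)|^2>0$. Finally, $f(A)^{-1}=f^\vee(A^{-1})$ and $A^{-1}$ is a $P$-matrix, so the first argument applies to $f(A)^{-1}$ as well.
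\end{proof}

The lemma controls the principal minors of orders $1$, $n-1$ and $n$. The first case it leaves open is order $2$ in size $4$, and there preservation already fails.

\begin{theorem}\label{thm-four}
Let $f$ be a positive Pick function.
\begin{enumerate}
\item If $n\le3$, then $f$ maps $\cP_n$ into $\cP_n$.
\item Suppose that $f$ is not fractional linear, and that $f(0+)=0$ or $f(+\infty)=\infty$. Then for every $n\ge4$ there is $A\in\cP_n$ with simple positive eigenvalues such that $f(A)\notin\cP_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\le3$, every principal minor of $f(A)$ is a diagonal entry, the determinant, or the determinant times a diagonal entry of the inverse. So (1) follows from Lemma \ref{lem-diagonal}.

For (2), it suffices to treat $n=4$, since we can add a diagonal block. For $s>1$, let
\begin{equation}\label{eq-As}
A_s:=\begin{pmatrix}
3&0&1&-1\\
2s&3&s&s\\
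2s&-1&s+4&s\\
2s&1&s-3&s+5
\end{pmatrix}.
\end{equation}
Its principal minors are listed in Table \ref{tab-minors}, and they are all positive.

\begin{table}[htb]
\begin{tabular}{|c|c||c|c||c|c|}\hline
$S$ & $\det A_s[S]$ & $S$ & $\det A_s[S]$ & $S$ & $\det A_s[S]$\\ \hline\hline
$1$ & $3$ & $13$ & $s+12$ & $123$ & $4s+36$\\ \hline
$2$ & $3$ & $14$ & $5s+15$ & $124$ & $10s+45$\\ \hline
$3$ & $s+4$ & $23$ & $4s+12$ & $134$ & $40s+60$\\ \hline
$4$ & $s+5$ & $24$ & $2s+15$ & $234$ & $40s+60$\\ \hline
$12$ & $9$ & $34$ & $12s+20$ & $1234$ & $120s+180$\\ \hline
\end{tabular}
\medskip
\caption{The principal minors of $A_s$.}
\label{tab-minors}
\end{table}

We have $A_s=3I+BNC$ and $CB=I_3$, where
\[
B=\begin{pmatrix}0&1&0\\1&0&0\\1&-1&1\\1&-1&-1\end{pmatrix},\quad
N=\begin{pmatrix}2s&0&0\\0&0&2\\0&-1&3\end{pmatrix},\quad
C=\begin{pmatrix}1&0&\frac12&\frac12\\[1pt]0&1&-\frac12&-\frac12\\[1pt]0&0&\frac12&-\frac12\end{pmatrix}.
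\]
The eigenvalues of $N$ are $2s,1,2$, so those of $A_s$ are $3,4,5,3+2s$. Put $g(z):=f(3+z)-f(3)$. Since $g(0)=0$ and $CB=I_3$, we have
\[
f(A_s)=f(3)I+B\,g(N)\,C;
\]
this is clear for polynomials, and follows in general by interpolation. The lower $2\times2$ block $N'$ of $N$ satisfies $g(N')=g(1)(2I-N')+g(2)(N'-I)$. Therefore
\begin{equation}\label{eq-block}
f(A_s)[\{1,2\}]=\begin{pmatrix}f(3)&2f(4)-f(3)-f(5)\\ f(3+2s)-f(3)&f(3)\end{pmatrix}.
\end{equation}

As $f$ is not affine, it is strictly concave, and so the upper right entry of \eqref{eq-block} is positive. If $f(+\infty)=\infty$, the determinant of \eqref{eq-block} is negative for large $s$. If $f(0+)=0$, we apply this to $f^\vee$, which is unbounded and not fractional linear. Then $f(A_s^{-1})=f^\vee(A_s)^{-1}$ is not a $P$-matrix for large $s$, although $A_s^{-1}$ is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intropowers}]
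The exponents $-1,0,1$ are covered by Theorem \ref{thm-intromain}. Since $A^{-\alpha}=(A^{-1})^\alpha$, we may assume that $\alpha>0$. For $0<\alpha<1$, apply Theorem \ref{thm-four}. For $\alpha>1$, the plane rotation by the angle $\pi/(2\alpha)$ is a $P$-matrix whose $\alpha$-th power has zero diagonal. Adding an identity block gives an example of any size $n\ge2$.

Now let $k\ge2$, and let $s>1$ be an integer so large that $A_s^{1/k}$ is not a $P$-matrix. Suppose that $X^k=A_s$ for a $P$-matrix $X$. Then $X$ commutes with $A_s$, so it is diagonal in a real eigenbasis of $A_s$. Its eigenvalues are therefore real, hence positive. Thus $X=A_s^{1/k}$, a contradiction.
\end{proof}

\begin{eg}
Take $s=5000$ in \eqref{eq-As}. By \eqref{eq-block}, the leading minor of order $2$ of $A_{5000}^{1/2}$ is
\[
3-\bigl(4-\sqrt3-\sqrt5\bigr)\bigl(\sqrt{10003}-\sqrt3\bigr)<3-0.0318\cdot98<0 .
\]
So the $P$-matrix $A_{5000}$, with eigenvalues $3,4,5,10003$, is not the square of a $P$-matrix.
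\end{eg}

We finish with the principal submatrices of fractional powers.

\begin{proof}[Proof of Theorem \ref{thm-introsub}]
The condition is necessary by Lemma \ref{lem-diagonal}. Conversely, let $X_*$ be an $m\times m$ matrix with positive diagonal. Choose $r>0$ such that all matrices in $K:=\{X:\|X-X_*\|\le r\}$ have positive diagonal.

Let $F(z)=z^\alpha$, with $\nu$ as in Example \ref{eg-power}. For $i\ne j$ in $[m]$, choose continuous functions $u_{ij}$ with pairwise disjoint compact supports in $(0,\infty)$ and with $\int u_{ij}\,d\nu=1$. For $X=(x_{ij})\in K$, put $\lambda_i:=x_{ii}^{1/\alpha}$, $\Lambda:=\diag(\lambda_i)$ and
\[
\Gamma(X,t):=\Lambda+\sum_{i\ne j}x_{ij}\,u_{ij}(t)\,\frac{(\lambda_i+t)(\lambda_j+t)}{(1+t)^2}\,E_{ij},\qquad\Gamma(X,\infty):=\Lambda .
\]
This matrix has positive diagonal and at most one non-zero entry off the diagonal. So it is a $P$-matrix, and \eqref{eq-kappa} gives
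\[
\kappa_t(\Gamma(X,t))=\kappa_t(\Lambda)+\sum_{i\ne j}x_{ij}u_{ij}(t)E_{ij}.
\]
Integrating against $\nu$, we get
\[
F\langle\Gamma(X,\cdot)\rangle=\Lambda^\alpha+\sum_{i\ne j}x_{ij}E_{ij}=X .
\]

Apply Proposition \ref{prop-family} to $\Gamma$, and let $\Psi(X):=F\langle\Sigma_{A(X)}\rangle$. By Lemma \ref{lem-corner}, this is the upper left $m\times m$ block of $A(X)^\alpha$, and it depends continuously on $X$. The map $(t,Z)\mapsto\kappa_t(Z)$ is uniformly continuous for $Z$ in a compact neighbourhood in $\cP_m$ of the image of $\Gamma$. So, if $\epsilon$ in Proposition \ref{prop-family} is small enough, then $\|\Psi(X)-X\|\le r$ on $K$. The continuous map $X\mapsto X_*+X-\Psi(X)$ then sends $K$ into itself. By Brouwer's theorem it has a fixed point $X$, and at this point $\Psi(X)=X_*$.
\end{proof}

\end{document}
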